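\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\ra{\overline}
\def\id{\mathrm{id}}
\def\H{\mathrm{H}}
\def\HH{\mathrm{HH}}
\def\ot{\otimes}
\def\cl#1{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\title[Monogenic extensions and a cellular filtration]{The cyclic homology of
monogenic extensions through a cellular filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carboni, Guccione and
Guccione on the cyclic homology of noncommutative monogenic extensions. Their
small mixed complex appears as the cellular complex of a filtration, and its
Connes operator is found by differentiating $af^m$.
\end{abstract}

\maketitle

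\section*{Introduction}

Let $K$ be an algebra over a commutative ring $k$, and let
$A=K[x,\alpha]/\cl{f}$ be a monogenic extension of $K$ in the sense of
\cite{F-G-G}. For $K=k$, the Hochschild and cyclic homology of $A$ were studied
in \cite{BA}, \cite{L-L} and \cite{Bach}. The general case is due to Carboni,
Guccione and Guccione \cite[Theorems~3.2 and~3.3]{C-G-G}. They showed that the
homologies of $A$ relative to $K$ are those of an explicit mixed complex
$(C^S_*(A),d_*,D_*)$, each term of which is a quotient of $A$. Their proof uses
a bimodule resolution and comparison maps in both directions, taken from
\cite{F-G-G}, a degree estimate for a recursively defined homotopy, and the
perturbation lemma. The operator $D_*$ is then extracted from a long calculation
with multi-indexed sums. We know of no other proof. Even for $k[x]/\cl{x^n}$, the
account in \cite[Section~3]{S} takes the Connes operator from the calculation
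with comparison maps in \cite{BA}.

Here we prove the same theorem, with the same formulas and no extra hypotheses,
from two observations. First, the canonical mixed complex has a filtration,
defined by two inequalities on exponents, that behaves like the skeleta of a CW
complex, and its Connes operator raises this filtration by one. So the cellular
chains automatically form an equivalent mixed complex, which turns out to be
$C^S(A)$. Second, $D_{2m}([a])$ is the coefficient of $f^m$ in the derivative of
$af^m$, so its formula is an instance of the Leibniz rule. No bimodule
resolution, map from the small complex to the canonical one, or perturbation
argument is needed, and no result of \cite{F-G-G} or \cite{C-G-G} is used.

Several ingredients have earlier sources. The map $\psi$ below is one of the two
comparison maps of \cite{F-G-G} and \cite{C-G-G}, and the idea of bounding the
total degree in $x$ comes from \cite[Section~3]{C-G-G}. Lemma~\ref{cell} is the
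usual argument for cellular homology, in the form of Deligne's d\'ecalage
\cite{D}. Lemma~\ref{CQ} adapts to our setting the description of the
$X$-complex given by Cuntz and Quillen \cite{C-Q2}. Lemma~\ref{tor} is the
classical computation of $\mathrm{Tor}$ over $\mathbb Z[x]/\cl{x^n}$. All three
lemmas are proved below. Our contribution is the filtration, and its use to read
off $D_*$.

Section~1 contains the notation and the cellular lemma. In Section~2 we construct
the filtration and identify its cellular complex. In Section~3 we deduce the
theorem and the formulas for $D_*$.

\section{Preliminaries}

This section collects the elementary facts about polynomials and mixed complexes
on which the proof rests.

\subsection{Monogenic extensions}
Fix a $k$-algebra endomorphism $\alpha$ of $K$ and put $R=K[x,\alpha]$, so that
$x\lambda=\alpha(\lambda)x$ for $\lambda\in K$. Fix
$f=\sum_{i=0}^n\lambda_ix^{n-i}$ with $n\ge2$, $\lambda_0=1$ and
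\[
\alpha(\lambda_i)=\lambda_i,\qquad
\lambda_i\lambda=\alpha^i(\lambda)\lambda_i\quad(\lambda\in K).
\]
Then $fx=xf$ and $f\lambda=\alpha^n(\lambda)f$, so each $Rf^m$ is a two-sided
ideal. The monogenic extension is $A=R/Rf$. We write $\ra P$ for the quotient in
the division of $P\in R$ by $f$, and $\hat a\in R$ for the representative of
degree less than $n$ of $a\in A$. The map $a\mapsto\hat a$ is $K$-linear on both
sides.

For a $K$-bimodule $M$, let $M_{(p)}=M/[M,K]_{\alpha^p}$ be the quotient by all
the elements $y\alpha^p(\lambda)-\lambda y$, with $y\in M$ and $\lambda\in K$.
Classes are denoted by square brackets.

Each $P\in R$ has a unique expansion $\sum_m\hat a_mf^m$, and we set
$\pi_m(P)=a_m$. Thus $\pi_m$ kills $Rf^{m+1}$ and the polynomials of degree less
than $mn$, while $\pi_m(Pf^m)$ and $\pi_m(Pf^{m-1})$ are the classes in $A$ of
$P$ and $\ra P$. Since
$\pi_m(\lambda P\mu)=\lambda\pi_m(P)\alpha^{mn}(\mu)$ for $\lambda,\mu\in K$, we
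get maps $\pi_m\colon R_{(p)}\to A_{(mn+p)}$.

We define a biadditive pairing $R\times R\to R_{(1)}$ by
\[
\cl{P,\lambda x^j}=\sum_{l=0}^{j-1}[x^{j-1-l}P\lambda x^l].
\]
It plays the role of $P$ times the derivative of the second argument, and it
satisfies the Leibniz rule
\begin{equation}\label{leib}
\cl{P,QQ'}=\cl{PQ,Q'}+\cl{Q'P,Q}.
\end{equation}
Indeed, take $Q=\lambda x^i$ and $Q'=\mu x^j$. The terms with $l\ge i$ on the
left give $\cl{PQ,Q'}$. Those with $l<i$ give $\cl{Q'P,Q}$, because
$[x^{i+j-1-l}P\lambda\alpha^i(\mu)x^l]=[x^{i-1-l}\mu x^jP\lambda x^l]$ in
$R_{(1)}$. By iteration,
\begin{equation}\label{leib2}
\cl{1,Q_0\cdots Q_m}=\sum_{t=0}^m\cl{Q_{t+1}\cdots Q_mQ_0\cdots Q_{t-1},Q_t}.
\end{equation}
Finally, since $\alpha$ fixes the $\lambda_i$,
\begin{equation}\label{nu}
\cl{Pf^m,f}=[\nu(P)f^m],\quad\text{where}\quad
\nu(P)=\sum_{i=1}^n\sum_{l=0}^{i-1}\lambda_{n-i}x^{i-1-l}Px^l.
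\end{equation}

\subsection{Mixed complexes}
A mixed complex $(X,b,B)$ is a non-negatively graded $k$-module with operators of
degrees $-1$ and $1$ such that $b^2=B^2=bB+Bb=0$. A morphism is a
quasi-isomorphism if it is one for $b$. It then induces isomorphisms in
Hochschild, cyclic, negative and periodic homology \cite[Sections~2.5
and~5.1]{L}.

The homologies of $A$ relative to $K$ are by definition those of the canonical
mixed complex $(C,b,B)$, which we write in the usual notation of forms
\cite{C-Q1}. Let $\Omega^r=A\ot_K(A/K)^{\ot_Kr}$, with elementary tensors written
$a_0\,\delta a_1\cdots\delta a_r$. Then $\Omega$ is a differential graded algebra
with differential $\delta$, and $\delta K=0$. We put $C_r=\Omega^r/[\Omega^r,K]$
and use the same symbol for a form and its class. On $C$,
\[
b(\eta\,\delta a)=(-1)^{|\eta|}(\eta a-a\eta),\qquad
\kappa(\eta\,\delta a)=(-1)^{|\eta|}\delta a\,\eta,
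\]
with $b=0$ and $\kappa=\id$ on $C_0$, and $B=\sum_{i=0}^r\kappa^i\delta$ on
$C_r$. Expanding $b$ gives the usual alternating sum of faces. The rotation
$\kappa$ equals $\id-b\delta-\delta b$, so it commutes with $b$ and $\delta$.
Also $\kappa^2(\eta\,\delta a\,\delta a')=\delta a\,\delta a'\,\eta$.

\subsection{Cellular filtrations}
The next lemma takes the place of the perturbation lemma. Lower indices denote
homological degrees.

\begin{lem}\label{cell}
Let $(X,b,B)$ be a mixed complex which is the union of $b$-subcomplexes
$0=G^{-1}\subseteq G^0\subseteq G^1\subseteq\cdots$. Suppose that
$BG^r\subseteq G^{r+1}$, and that $\H_s(G^r/G^{r-1})=0$ for $s\ne r$. Put
\[
Z_r=\{c\in G^r_r:bc\in G^{r-1}\},\qquad N_r=G^{r-1}_r+bG^r_{r+1},
\]
so that $Z_r/N_r=\H_r(G^r/G^{r-1})$. Then $N\subseteq Z$ are mixed subcomplexes
of $X$, and $X\leftarrow Z\to Z/N$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
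Stability under $b$ and $B$ follows from $b^2=0$ and $bB=-Bb$. The long exact
sequences give $\H_s(G^r)=0$ for $s>r$ and $\H_s(X/G^r)=0$ for $s\le r$. Hence
every $r$-cycle of $X$ is homologous to a cycle of $G^r$, which lies in $Z_r$.
If $z\in Z_r$ bounds in $X$, then $z=bc$ with $c\in G^{r+1}_{r+1}$, and this $c$
lies in $Z_{r+1}$. So $Z\to X$ is a quasi-isomorphism.

Now let $u+bv$ be a cycle of $N$, with $u\in G^{r-1}_r$ and $v\in G^r_{r+1}$.
Then $u$ is a cycle, so $u=bu'$ with $u'\in G^{r-1}_{r+1}$. As
$u'+v\in G^r_{r+1}\subseteq N_{r+1}$, the complex $N$ is acyclic.
\end{proof}

\section{Hochschild homology of $A$}

Put $e_{2m}=mn$ and $e_{2m+1}=mn+1$. This sequence is strictly increasing, and
$e_{r+2}=e_r+n$. The small complex $C^S=C^S(A)$ is given by
\[
C^S_r=A_{(e_r)},\qquad d_{2m+1}([a])=[ax-xa],\qquad d_{2m+2}([a])=[\nu(a)].
\]
These maps are well defined, because multiplication by $x$ on either side induces
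$A_{(p+1)}\to A_{(p)}$, and multiplication by $\lambda_i$ induces
$A_{(p+i)}\to A_{(p)}$. In this section we show that $(C^S,d)$ is the cellular
complex of a filtration of $C$.

\subsection{The map to the small complex}
For $a,a'\in A$, let $\omega(a,a')=\hat a\hat a'-\widehat{aa'}\in Rf$. This
defines a $K$-bimodule map $(A/K)\ot_K(A/K)\to R$. We define $\Psi$ on even
forms, and then on odd forms, by
\begin{align*}
\Psi(a_0\,\delta a_1\cdots\delta a_{2m})
 &=\hat a_0\,\omega(a_1,a_2)\cdots\omega(a_{2m-1},a_{2m})\in Rf^m,\\
\Psi(\eta\,\delta a)&=\cl{\Psi(\eta),\hat a}\in R_{(1)}\qquad(\eta\text{ even}).
\end{align*}
By \eqref{leib} with $Q$ or $Q'$ in $K$, the second formula is well defined on
$C_{2m+1}$. The first induces $C_{2m}\to R_{(0)}$. For $r=2m$ or $2m+1$, the
values of $\Psi$ on $C_r$ are represented by elements of $Rf^m$, and we set
\[
\psi_r=\pi_m\Psi\colon C_r\to C^S_r.
\]

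\begin{lem}\label{CQ}
Let $L=b+(\id+\kappa)\delta$. For an even form $\eta$, elements $a,a'\in A$ and
$c\in\Omega^{2m}$, we have
\begin{align}
\Psi L(\eta\,\delta a)&=[\Psi(\eta)\hat a-\hat a\Psi(\eta)],\label{odd}\\
\Psi L(\eta\,\delta a\,\delta a')&=\cl{\Psi(\eta),\omega(a,a')},\label{even}\\
\cl{1,\Psi(c)}&=\Psi(Bc)+\sum_{u=0}^{m-1}\Psi(\kappa^{2u}bc).\label{der}
\end{align}
\end{lem}

\begin{proof}
The Fedosov product $\xi\circ\eta=\xi\eta+\delta\xi\,\delta\eta$ of even forms is
associative, and it is the ordinary product when one factor is closed. Since
$\delta a\,\delta a'=a\circ a'-aa'$, the even forms are generated by $A$ under
$\circ$. The definition of $\omega$ gives $\Psi(a\circ\eta)=\hat a\Psi(\eta)$.
Therefore $\Psi(\xi\circ\eta)=\Psi(\xi)\Psi(\eta)$ for all even $\xi$ and $\eta$.

Now \eqref{odd} follows from $L(\eta\,\delta a)=\eta\circ a-a\circ\eta$. By
\eqref{leib}, the right side of \eqref{even} is the image under $\Psi$ of
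\begin{multline*}
(\eta\circ a)\,\delta a'+(a'\circ\eta)\,\delta a-\eta\,\delta(aa')\\
=(a'\eta\,\delta a-\eta\,\delta a\,a')
 +\delta\eta\,\delta a\,\delta a'+\delta a'\,\delta\eta\,\delta a
=L(\eta\,\delta a\,\delta a').
\end{multline*}
Lastly, let $c=a_0\xi_1\cdots\xi_m$ with $\xi_t=\delta a_{2t-1}\delta a_{2t}$,
and apply \eqref{leib2} to $\Psi(c)=\hat a_0\Psi(\xi_1)\cdots\Psi(\xi_m)$. The
term $t=0$ is $\Psi(\kappa^{2m}\delta c)$. By \eqref{even}, the term $t\ge1$ is
\[
\Psi L(\xi_{t+1}\cdots\xi_ma_0\xi_1\cdots\xi_t)=\Psi L(\kappa^{2(m-t)}c).
\]
Adding these terms gives \eqref{der}.
\end{proof}

\begin{prop}\label{chain}
We have $\psi_rb=d_{r+1}\psi_{r+1}$ for all $r\ge0$.
\end{prop}

\begin{proof}
Let $c\in C_{r+1}$, with $r=2m$ or $2m+1$. Since $(\id+\kappa)\delta c$ has
degree $r+2$, it is killed by $\pi_m\Psi$. So $\psi(bc)=\pi_m\Psi(Lc)$.

For $r=2m$, take $c=\eta\,\delta(x^j)$ with $0<j<n$, and write
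$\Psi(\eta)=Pf^m$. Then $\psi(c)=[U]$, where $U=\sum_{l<j}x^{j-1-l}Px^l$. By
\eqref{odd}, $\psi(bc)=[Px^j-x^jP]=[Ux-xU]$.

For $r=2m+1$, take $c=\eta\,\delta a\,\delta a'$, and write $\omega(a,a')=Qf$ and
$\Psi(\eta)Q=Pf^m$. Then $\psi(c)=[P]$. By \eqref{even}, \eqref{leib} and
\eqref{nu},
\[
\Psi(Lc)=[\nu(P)f^m]+\cl{f\Psi(\eta),Q}.
\]
The last term comes from $Rf^{m+1}$, so $\psi(bc)=[\nu(P)]$.
\end{proof}

\subsection{The filtration}
We abbreviate $\delta(x^i)$ to $\delta x^i$. A \emph{monomial} is a form
\[
\lambda x^{j}\,\delta x^{i_1}\cdots\delta x^{i_s}\qquad
(\lambda\in K,\quad 0\le j<n,\quad 0<i_t<n).
\]
Its \emph{weight} is $p=i_1+\dots+i_s$, and its \emph{total weight} is $j+p$.
The module $C_s$ is the direct sum of the modules
$A_{(p)}\,\delta x^{i_1}\cdots\delta x^{i_s}$, and $A_{(p)}$ is the direct sum of
the $K_{(p+j)}x^j$. So both weights define gradings of $C$. Reduction modulo $f$
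lowers exponents. Hence $b$, $\delta$, $\kappa$ and $B$ do not raise the total
weight, and $b$ does not raise the weight.

Let $G^r\subseteq C$ be the span of the monomials with
\[
\text{weight}<e_{r+1}\qquad\text{and}\qquad\text{total weight}<e_{r+2}.
\]
These are increasing $b$-subcomplexes, $G^{-1}=0$, and $G^r$ contains every
monomial of weight at most $e_r$. As the weight never exceeds the total weight,
\begin{equation}\label{BG}
BG^r\subseteq G^{r+1}.
\end{equation}

The outer faces of $b$ lower the weight, and so does an inner face with
$i_t+i_{t+1}\ge n$. The part of $b$ that preserves the weight $p$ is thus the
differential of $A_{(p)}\ot_{\mathbb Z}T(p)$, where $T(p)$ is the free abelian
group on the sequences $(i_1,\dots,i_s)$ with $0<i_t<n$ and sum $p$, graded by
length, and
\[
\partial(i_1,\dots,i_s)=\sum_{t=1}^{s-1}(-1)^t(i_1,\dots,i_t+i_{t+1},\dots,i_s).
\]
Here and below, a sequence with an entry outside $\{1,\dots,n-1\}$ is zero. Let
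$z_r\in T(e_r)$ be the cycle $(1,n-1,1,n-1,\dots)$ of length $r$. We also write
$z_r$ for the form $\delta x\,\delta x^{n-1}\delta x\cdots$ of degree $r$.

\begin{lem}\label{tor}
The inclusion $\mathbb Zz_r\to T(e_r)$ is a homotopy equivalence. If $p$ is not
one of the $e_r$, then $T(p)$ is contractible.
\end{lem}

\begin{proof}
Clearly $T(0)=\mathbb Zz_0$ and $T(1)=\mathbb Zz_1$. For $p\ge2$, put
$h(i_1,i_2,\dots)=-(1,i_1-1,i_2,\dots)$. In $\partial h+h\partial$, the terms
that merge $i_t$ and $i_{t+1}$ with $t\ge2$ cancel, and those with $t=1$ cancel
unless $i_1+i_2=n$. What remains is
\[
(\id-\partial h-h\partial)(i_1,\dots,i_s)=
\begin{cases}
(1,n-1,i_3,\dots,i_s)&\text{if $s\ge2$ and $i_1+i_2=n$,}\\
0&\text{otherwise.}
\end{cases}
\]
So $T(p)$ deformation retracts onto the span of the sequences beginning with
$(1,n-1)$. This subcomplex is $T(p-n)$ shifted by two degrees, and it is zero if
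$p<n$. Induction on $p$ finishes the proof.
\end{proof}

We have $\omega(x^i,x^j)=0$ for $i+j<n$, and $\omega(x^i,x^j)=f$ for $i+j=n$. It
follows that
\begin{equation}\label{val}
\begin{gathered}
\Psi\text{ kills the monomials of degree $r$ and weight}<e_r,\\
\Psi(az_{2m})=\hat af^m,\qquad \psi_r(az_r)=[a].
\end{gathered}
\end{equation}
From now on, $Z$ and $N$ are defined from our filtration as in Lemma~\ref{cell}.

\begin{teo}\label{cells}
We have $\H_s(G^r/G^{r-1})=0$ for $s\ne r$. For each $a\in A$, the module $Z_r$
contains an element
\begin{equation}\label{lift}
az_r+(\text{monomials of weight}<e_r).
\end{equation}
The map $\psi$ induces an isomorphism $(Z/N,b)\to(C^S,d)$. In particular,
$(C^S,d)$ is a complex with homology $\HH^K_*(A)$.
\end{teo}

\begin{proof}
Filter $G^r/G^{r-1}$ by the subcomplexes $F^p$ of weight at most $p$, for
$p<e_{r+1}$. Then $F^p/F^{p-1}=M_p\ot_{\mathbb Z}T(p)$, where
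$M_p\subseteq A_{(p)}$ is the sum of those $K_{(p+j)}x^j$ for which
\[
j+p<e_{r+2}\qquad\text{and, if $p<e_r$, also}\qquad j+p\ge e_{r+1}.
\]
If $p=e_s$ with $s<r$, then $M_p=0$, because $j+e_s<e_{s+2}\le e_{r+1}$. If
$p=e_r$, then $M_p=C^S_r$. By Lemma~\ref{tor}, every layer other than $p=e_r$ is
therefore acyclic, and we have quasi-isomorphisms
\[
G^r/G^{r-1}\longleftarrow F^{e_r}\longrightarrow
C^S_r\ot_{\mathbb Z}T(e_r)\longleftarrow C^S_r\,z_r.
\]
This proves the first assertion and gives an isomorphism
$\iota\colon C^S_r\to Z_r/N_r$. The middle arrow is onto with acyclic kernel, so
it is onto on cycles. Hence $\iota([a])$ has a representative of the form
\eqref{lift}.

By \eqref{val}, $\psi$ kills $G^{r-1}_r$ and $G^r_{r+1}$. By
Proposition~\ref{chain}, it then kills $N_r$. Again by \eqref{val},
$\psi_r\iota=\id$. So $\psi$ induces an isomorphism $Z/N\to C^S$, which carries
$b$ to $d$ by Proposition~\ref{chain}. The last assertion follows from
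\eqref{BG} and Lemma~\ref{cell}.
\end{proof}

\section{Cyclic homology of $A$}

We can now prove the two parts of the theorem of Carboni, Guccione and Guccione.

\begin{teo}\label{main}
There are unique maps $D_r\colon C^S_r\to C^S_{r+1}$ such that
$D_r\psi(c)=\psi(Bc)$ for all $c\in Z_r$. With them, $(C^S,d,D)$ is a mixed
complex, and
\[
(C,b,B)\longleftarrow(Z,b,B)\stackrel{\psi}{\longrightarrow}(C^S,d,D)
\]
are quasi-isomorphisms of mixed complexes. Hence $(C^S,d,D)$ computes the
Hochschild, cyclic, negative and periodic homology of $A$ relative to $K$.
\end{teo}

\begin{proof}
By \eqref{BG} and Theorem~\ref{cells}, Lemma~\ref{cell} applies. Transport the
operator $B$ of $Z/N$ to $C^S$ along $\psi$.
\end{proof}

\begin{teo}\label{connes}
For $a\in A$ we have $D_{2m}([a])=\pi_m\cl{1,\hat af^m}$. Explicitly, for
$\lambda\in K$ and $0\le j<n$,
\begin{align*}
D_{2m}([\lambda x^j])
&=\sum_{h=0}^{j-1}[\alpha^{mn+h}(\lambda)x^{j-1}]
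 +\sum_{u=0}^{m-1}\Biggl[\,\ra{\sum_{i=1}^n\lambda_{n-i}
   \sum_{l=0}^{i-1}\alpha^{nu+l}(\lambda)\,x^{j+i-1}}\,\Biggr],\\
D_{2m+1}([\lambda x^j])
&=\begin{cases}
0&\text{if $j<n-1$,}\\
\bigl[(\id-\alpha)\bigl(\sum_{u=0}^m\alpha^{nu}(\lambda)\bigr)\bigr]
 &\text{if $j=n-1$.}
\end{cases}
\end{align*}
\end{teo}

\begin{proof}
We begin with $D_{2m}$. Choose a form $c$ as in \eqref{lift} whose class lies in
$Z_{2m}$. By \eqref{val}, $\Psi(c)=\hat af^m$. Since $bc\in G^{2m-1}$, each
$\kappa^{2u}bc$ is a sum of monomials of total weight at most $mn$. On an odd
monomial of total weight $w$, the value of $\Psi$ is represented by a polynomial
of degree less than $w$. So $\pi_m$ kills the sum in \eqref{der}, and
\[
D_{2m}([a])=\psi(Bc)=\pi_m\cl{1,\hat af^m}.
\]
For $a=\lambda x^j$, formulas \eqref{leib2} and \eqref{nu} give
\begin{align*}
\cl{1,\lambda x^jf^m}
&=\cl{f^m,\lambda x^j}+\sum_{u=0}^{m-1}\cl{f^u\lambda x^jf^{m-1-u},f}\\
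&=\sum_{h=0}^{j-1}[\alpha^{mn+h}(\lambda)x^{j-1}f^m]
 +\sum_{u=0}^{m-1}[\nu(\alpha^{nu}(\lambda)x^j)f^{m-1}].
\end{align*}
Applying $\pi_m$ yields the stated formula.

For $D_{2m+1}$, take the single monomial $c=\lambda x^jz_{2m+1}$. Since
$\partial z_{2m+1}=0$, the form $bc$ has weight at most $e_{2m}$, so
$c\in Z_{2m+1}$. If $j<n-1$, then $Bc$ has total weight less than $e_{2m+2}$, and
$\psi(Bc)=0$ by \eqref{val}. If $j=n-1$, then
$\delta c=\lambda(\delta x^{n-1}\delta x)^{m+1}$, and rotating this form gives
\[
Bc=\sum_{u=0}^m\Bigl(\alpha^{nu}(\lambda)(\delta x^{n-1}\delta x)^{m+1}
-\alpha^{nu+1}(\lambda)(\delta x\,\delta x^{n-1})^{m+1}\Bigr).
\]
As $\Psi$ sends both powers to $f^{m+1}$, the formula follows.
\end{proof}

\begin{rem}
These are the operators of \cite[Theorem~3.3]{C-G-G}, so the computations based
on them in that paper, including those for the Hopf algebras of rank~$1$, apply
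unchanged. For $K=k$ they reduce to $D_{2m+1}=0$ and
$D_{2m}(a)=\hat a'+m\,\ra{f'\hat a}$, where the primes denote derivatives.
\end{rem}

\end{document}
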